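# The rank of weighted configuration models from a star–edge inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, Müller and Zhu determined the asymptotic rank, over any field, of the edge-weighted adjacency matrix of the configuration model, under a log-concavity condition on the degree distribution. We give a short proof of their theorem. It consists of a deterministic inequality from linear algebra and an averaging argument. It does not use log-concavity, which answers a question of those authors, and it does not need the weights to be symmetric.

## 1. Introduction

For each $n$, let $d_1,\dots,d_n$ be nonnegative integers, possibly random, with even sum $D$. Let $n_k$ be the number of them equal to $k$. Let $(p_k)_{k\ge0}$ be a probability distribution with mean $\mu\in(0,\infty)$. Our only hypothesis is
$$
n_k/n\to p_k\ \text{ for every }k,\qquad D/n\to\mu,\qquad\text{in probability.}\tag{H}
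$$

The *configuration model* gives vertex $v$ exactly $d_v$ half-edges and pairs all half-edges uniformly at random. Let $G_n$ be the simple graph obtained by erasing loops and merging parallel edges. Given a field $\mathbb F$ and a deterministic matrix $J\in(\mathbb F\setminus\{0\})^{n\times n}$, define
$$A_n(u,v)=J(u,v)\,\mathbf 1\{uv\in E(G_n)\}.$$
Put $\psi(\alpha)=\sum_kp_k\alpha^k$, $\hat\psi=\psi'/\mu$, and
$$
R(\alpha)=2-\psi\big(1-\hat\psi(\alpha)\big)-\psi(\alpha)-(1-\alpha)\psi'(\alpha),\qquad \rho=\min_{\alpha\in[0,1]}R(\alpha).
$$

**Theorem 1.** *Under (H),*
$$
\sup_{\mathbb F,\,J}\ \mathbb E\,\Big|\frac1n\operatorname{rk}_{\mathbb F}A_n-\rho\Big|\longrightarrow0 .
$$

### Previous results

For unweighted graphs over $\mathbb R$, the formula is due to Bordenave, Lelarge and Salez [4], under a condition on $\psi$ that was later removed by spectral methods (see [3]). Over arbitrary fields, Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [7] treated biadjacency matrices of bipartite models. Van der Hofstad, Müller and Zhu [9] treated Erdős–Rényi graphs.

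The best previous result in our setting is [10, Theorems 2.4 and 3.1]. It gives $\operatorname{rk}_{\mathbb F}A_n/n\to\rho$ in probability, uniformly over symmetric $J$, provided that $\psi''$ is log-concave or $\sum_kk(k-2)p_k\le0$. We know of no other proof of that result.

The regularity assumption in [10] is that $\mathbb E|n_k/n-p_k|\to0$ for all $k$ and $\mathbb E D/n\to\mu$. This implies (H). Indeed, $\mathbb E(\mu-D/n)_+\le\sum_kk\,\mathbb E(p_k-n_k/n)_+\to0$ by dominated convergence, and so $\mathbb E|D/n-\mu|\to0$.

### What is new

Theorem 1 contains the theorem of [10]. It removes log-concavity, as asked in [10, §3.5.2], and it allows non-symmetric weights.

The main contribution is the proof of the lower bound on the rank, which is the hard direction. The proof in [10] uses a random perturbation of the matrix, five types of frozen variables, a continuous-time exploration, fixed-point equations for the types, and a truncation of the degrees. We need none of these. Our proof has three steps.

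1. For any subspace of the kernel, the sum of its local dimensions on stars, minus the sum on edges, is at most the number of vertices missed by a maximum matching (§2).
2. If kernel vectors are required to vanish at vertices with missing neighbours, these local dimensions are exactly the losses caused by deleting a vertex or an edge (§3).
3. The star sum minus the edge sum therefore controls how fast the kernel grows with the size of the model. Integrating gives the bound (§4).

Step 3 is a form of the Aizenman–Sims–Starr scheme [1], which was applied to ranks in [7]. The star-minus-edge expression is a linear-algebra analogue of the entropy expressions of Bowen [6] and of Backhausz and Szegedy [2]. The support of the kernel and its boundary play a similar role in Salez's work on trees [12].

### Two facts about the graph

Let $\nu(G)$ be the matching number of a graph $G$, and put $\delta(G)=|V(G)|-2\nu(G)$. We use two facts about deterministic degree sequences satisfying (H). Both are also used in [10], and neither involves a matrix or a field.

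**Fact A** (local convergence; [8, Theorem 4.1]). *For each fixed radius, the empirical distribution of the balls in the configuration multigraph converges in probability to the law of the ball around the root of a Galton–Watson tree. The offspring generating function is $\psi$ at the root and $\hat\psi$ elsewhere.*

In particular, for fixed $\ell$, the expected number of vertices on cycles of length at most $\ell$ is $o(n)$, where loops and double edges count as cycles. Also, $G_n$ has the same local limit.

**Fact B** (matching number; Fact A and [5, Theorem 2]). *$\delta(G_n)/n\to1-\rho$ in probability.*

For completeness, the appendix derives Fact B from Fact A.

A sequence that converges in probability converges almost surely along a further subsequence of any subsequence. So, by conditioning on the degrees, Fact B extends to random degree sequences satisfying (H), even of random length tending to infinity. For the same reason, it suffices to prove Theorem 1 for deterministic degrees.

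**From now on the degrees are deterministic.** All error terms are uniform in $\mathbb F$ and $J$.

## 2. The star–edge inequality

Let $K$ be a subspace of $\mathbb F^V$. For $v\in V$, let $\xi_v$ be the linear functional $x\mapsto x_v$ on $K$. For $S\subseteq V$, put
$$
r(S)=\dim\operatorname{span}\{\xi_v:v\in S\}=\dim K-\dim\{x\in K:x|_S=0\}.
$$
We write $N[v]$ for the set consisting of $v$ and its neighbours.

**Lemma 2.** *Let $G=(V,E)$ be a finite simple graph. Let $A\in\mathbb F^{V\times V}$ satisfy $A(u,v)\ne0$ if and only if $uv\in E$. Then, for every subspace $K\subseteq\ker A$,*
$$
\sum_{v\in V}r(N[v])-\sum_{uv\in E}r(\{u,v\})\le\delta(G).
$$

*Proof.* Let $Z=\{v:\xi_v\ne0\}$. Let $I$ be the set of vertices in $Z$ with no neighbour in $Z$. Let $Y$ be the set of vertices outside $Z$ with a neighbour in $Z$. All neighbours of $I$ lie in $Y$, so a matching covers at most $|Y|$ vertices of $I$. Hence $|I|-|Y|\le\delta(G)$.

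We charge each number $r(\{u,v\})$ to the ends of the edge $uv$. If both ends are in $Z$, each is charged half. If exactly one end is in $Z$, the number is $1$, and it is charged to the end outside $Z$. Otherwise the number is $0$. Let $c(v)$ be the total charge of $v$. It suffices to show that
$$r(N[v])-c(v)\le\mathbf 1_I(v)-\mathbf 1_Y(v).$$

Let $u_1,\dots,u_k$ be the neighbours of $v$ in $Z$. Row $v$ of $A$ gives the relation
$$\sum_{i=1}^kA(v,u_i)\,\xi_{u_i}=0.\tag{1}$$
All its terms are nonzero, so $k\ne1$. There are three cases.

* If $k=0$, then $v\notin Y$, $c(v)=0$ and $r(N[v])=\mathbf 1_I(v)$.
* If $k\ge2$ and $v\notin Z$, then $v\in Y$ and $c(v)=k$. By (1), $r(N[v])\le k-1$.
* If $k\ge2$ and $v\in Z$, then $v\notin I\cup Y$. Suppose that exactly $b$ of the $\xi_{u_i}$ are not multiples of $\xi_v$, so that $c(v)=b+(k-b)/2$. If $b=0$, then $r(N[v])=1\le c(v)$. If $b\ge1$, then (1) is a nontrivial relation among these $b$ functionals modulo $\xi_v$. Hence $r(N[v])\le1+(b-1)\le c(v)$. ∎

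## 3. Deleting vertices and edges

Put $\Delta=\max_vd_v$, and $D_U=\sum_{v\in U}d_v$ for $U\subseteq[n]$. A *pairing on $U$* is a set $M$ of disjoint pairs of half-edges belonging to vertices of $U$. Some half-edges may be left unpaired. As before, $M$ defines a simple graph $G(U,M)$ on $U$ and a $J$-weighted adjacency matrix $A(U,M)$.

Call $v\in U$ *full* if it has $d_v$ neighbours in $G(U,M)$. The key definition is
$$
K(U,M)=\{x\in\ker A(U,M):\ x_v=0\text{ whenever $v$ is not full}\}.
$$
Below, $r$ refers to this subspace.

**Lemma 3.** *Deleting a pair with end vertices $u,v$, possibly equal, lowers $\dim K(U,M)$ by exactly $r(\{u,v\})$. Deleting a vertex $v$, together with all pairs that meet it, lowers $\dim K(U,M)$ by exactly $r(N[v])$.*

*Proof.* After the pair is deleted, $u$ and $v$ are not full, and no other vertex changes status. The matrix changes only in columns $u$ and $v$. So the new space is $\{x\in K(U,M):x_u=x_v=0\}$.

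After $v$ is deleted, its former neighbours are not full, and no other vertex changes status. Extend vectors on $U-v$ by $x_v=0$. The equations in the rows other than $v$ are then unchanged. The equation in row $v$ holds automatically when $x$ vanishes on $N[v]$. So the new space is $\{x\in K(U,M):x|_{N[v]}=0\}$. ∎

For an integer $h\ge0$, let $M_{U,h}$ be a uniformly random pairing on $U$ with $\lfloor(D_U-h)_+/2\rfloor$ pairs. It leaves at most $h+1$ half-edges unpaired. Define
$$
f(U,h)=\mathbb E\dim K(U,M_{U,h}),\qquad\bar\delta(U)=\mathbb E\,\delta\big(G(U,M_{U,0})\big).
$$
Deleting a uniformly random pair from a uniform pairing gives a uniform pairing with one pair fewer. This lowers $\dim K$ by $0$, $1$ or $2$, and raises $\delta$ by at most $2$. Therefore
$$
0\le f(U,h)-f(U,h+1)\le2,\qquad\mathbb E\,\delta\big(G(U,M_{U,h})\big)\le\bar\delta(U)+2h.\tag{2}
$$

**Lemma 4.** *For all $U\subseteq[n]$ and $h\ge0$,*
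$$
\sum_{v\in U}\big[f(U,h)-f(U-v,h+d_v)\big]-\frac{D_U}2\big[f(U,h)-f(U,h+2)\big]\le\bar\delta(U)+4h+2\Delta+2 .
$$

*Proof.* Let $M=M_{U,h}$, let $m=|M|\le D_U/2$, and let $E$ be the edge set of $G(U,M)$. Deleting a random pair and applying Lemma 3 gives
$$
\mathbb E\sum_{uv\in E}r(\{u,v\})\le m\big[f(U,h)-f(U,h+2)\big]\le\frac{D_U}2\big[f(U,h)-f(U,h+2)\big].\tag{3}
$$

Let $j_v\le d_v$ be the number of pairs that meet $v$. Given $j_v$, the other pairs form a uniform pairing on $U-v$ with $m-j_v$ pairs, by symmetry among the half-edges of $U-v$. The pairing $M_{U-v,h+d_v}$ has $(m-d_v)_+$ pairs, so it can be obtained by deleting at most $d_v-j_v$ further random pairs. By Lemma 3,
$$
f(U,h)-f(U-v,h+d_v)\le\mathbb E\,r(N[v])+2\,\mathbb E(d_v-j_v).\tag{4}
$$

The sum $\sum_{v\in U}(d_v-j_v)$ is the number of unpaired half-edges plus the number of loops. If $D_U\le1$, there are no loops. Otherwise there are at most $\Delta D_U/2$ possible loops, each present with probability at most $1/(D_U-1)$. So the sum has expectation at most $h+1+\Delta$.

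Now sum (4) over $v\in U$, and apply (3), Lemma 2 and (2). ∎

## 4. The lower bound on the rank

**Proposition 5.** $\ \mathbb E\dim\ker A_n\le(1-\rho)n+o(n)$.

*Proof.* Let $L=\lceil\sqrt n\,\rceil$. By (H), $\frac1n\sum_vd_v\mathbf 1\{d_v>C\}\to\sum_{k>C}kp_k$ for each $C$, and this limit tends to $0$ as $C\to\infty$. Hence
$$
\Delta=o(n),\qquad\sum_vd_v\min(1,d_v/L)=o(n).\tag{5}
$$
We average Lemma 4, first over $h$ and then over $U$.

**Averaging over $h$.** Put
$$
\bar f(U)=\frac1L\sum_{h=0}^{L-1}f(U,h),\qquad s(U)=\frac{f(U,0)-f(U,L)}L\in[0,2].
$$
For every integer $j\ge0$,
$$
\bar f(U)-\frac1L\sum_{h=0}^{L-1}f(U,h+j)=\sum_{i=0}^{j-1}\frac{f(U,i)-f(U,L+i)}L .
$$
By (2), each term on the right lies in $[0,2]$ and is within $2i/L$ of $s(U)$. So the right side equals $j\,s(U)$, up to an error of at most $2j\min(1,j/L)$.

Average Lemma 4 over $0\le h<L$. Use this estimate for the set $U-v$ with $j=d_v$, and for the set $U$ with $j=2$. By (5), uniformly in $U$,
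$$
\sum_{v\in U}\big[\bar f(U)-\bar f(U-v)\big]\le\bar\delta(U)+\sum_{v\in U}d_v\big[s(U)-s(U-v)\big]+o(n).\tag{6}
$$

**Averaging over $U$.** Let $U_t$ contain each vertex independently with probability $t$. Let $\Phi(t)=\mathbb E\bar f(U_t)$, which is a polynomial in $t$. For $0<t<1$, put $U=U_t$ in (6) and take expectations. The left side becomes $t\,\Phi'(t)$, as one sees by differentiating in each inclusion probability.

For the sum on the right, conditioning on $U_t-v$ gives
$$
\operatorname{Cov}\big(\mathbf 1\{v\in U_t\},s(U_t)\big)=(1-t)\,\mathbb E\Big[\mathbf 1\{v\in U_t\}\big(s(U_t)-s(U_t-v)\big)\Big].
$$
So that sum has expectation $\operatorname{Cov}(D_{U_t},s(U_t))/(1-t)$. We have $\operatorname{Var}s(U_t)\le1$ and $\operatorname{Var}D_{U_t}\le(1-t)\Delta D$, where $\Delta D=o(n^2)$. By Cauchy–Schwarz, uniformly in $t$,
$$
t\,\Phi'(t)\le\mathbb E\,\bar\delta(U_t)+\frac{o(n)}{\sqrt{1-t}}.\tag{7}
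$$

**Integrating.** Fix $t\in(0,1)$. By Chebyshev's inequality, in probability,
$$|U_t|/n\to t,\qquad|\{v\in U_t:d_v=k\}|/n\to tp_k,\qquad D_{U_t}/n\to t\mu .$$
The pairing $M_{U_t,0}$ is a configuration model on $U_t$, after one random half-edge is discarded if $D_{U_t}$ is odd. Its degrees satisfy (H) with the same limit $(p_k)$. So Fact B gives $\mathbb E\,\bar\delta(U_t)/n\to t(1-\rho)$.

Divide (7) by $tn$ and integrate over $[\varepsilon,1]$. Since $\Phi(\varepsilon)\le\mathbb E|U_\varepsilon|=\varepsilon n$ and $0\le\bar\delta\le n$, dominated convergence gives
$$\Phi(1)/n\le\varepsilon+(1-\varepsilon)(1-\rho)+o(1).$$
As $\varepsilon>0$ is arbitrary, $\Phi(1)\le(1-\rho)n+o(n)$.

Finally, $M_{[n],0}$ is the original configuration model, and $f([n],0)\le\Phi(1)+2L$ by (2). The codimension of $K([n],M_{[n],0})$ in $\ker A_n$ is at most the number of vertices that are not full. Each such vertex lies on a loop or a double edge, so their expected number is $o(n)$ by Fact A. ∎

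## 5. The upper bound, and the proof of Theorem 1

The upper bound on the rank is the usual comparison with matchings; compare [11] and [10, Appendix F].

Let $k=\operatorname{rk}A_n$. Expanding a nonzero $k\times k$ minor gives $k$ nonzero entries in distinct rows and distinct columns. View each such entry $(u,v)$ as an arc $u\to v$ along an edge of $G_n$. All in-degrees and out-degrees are at most $1$, so the arcs form vertex-disjoint directed paths and cycles.

A path or even cycle with $a$ arcs contains a matching of size at least $a/2$. An odd cycle with $a$ arcs contains one of size $(a-1)/2$. Hence $k\le2\nu(G_n)+\gamma_n$, where $\gamma_n$ is the maximum number of vertex-disjoint cycles in $G_n$. Equivalently,
$$Q_n:=\dim\ker A_n-\delta(G_n)+\gamma_n\ge0 .$$

At most $n/\ell$ disjoint cycles have length greater than $\ell$. By Fact A, $\mathbb E\gamma_n\le n/\ell+o(n)$ for each fixed $\ell$, so $\mathbb E\gamma_n=o(n)$. Proposition 5 and Fact B now give $\mathbb EQ_n=o(n)$. Therefore
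$$
\mathbb E\big|\operatorname{rk}A_n-\rho n\big|\le\mathbb EQ_n+\mathbb E\gamma_n+\mathbb E\big|\delta(G_n)-(1-\rho)n\big|=o(n).
$$
No error term depends on $\mathbb F$ or $J$. This proves Theorem 1. ∎

## Appendix: proof of Fact B

This appendix is not new. It condenses the argument of Bordenave, Lelarge and Salez [4, 5]. By passing to subsequences, we may assume that the graphs $G_n$ are deterministic, have $O(n)$ edges, and converge locally to the tree in Fact A.

For a random variable $X\in[0,\infty]$, let $\Sigma X$ and $\hat\Sigma X$ denote sums of independent copies $X_i$ of $X$. The number of terms is independent of the copies and has generating function $\psi$ and $\hat\psi$, respectively. Equalities and inequalities between random variables below refer to laws and the stochastic order. For $\varphi\ge0$, size-biasing gives
$$
\mathbb E\sum_i\varphi\Big(X_i,\sum_{j\ne i}X_j\Big)=\mu\,\mathbb E\,\varphi(X,\hat\Sigma X).\tag{8}
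$$
On the left, the indices run over the terms of $\Sigma X$. On the right, the two arguments are independent.

For $z\ge0$ and $X\in[0,1]$, with $1/0=\infty$ and $1/\infty=0$, define
$$
W=\frac1{z+\hat\Sigma X},\qquad T_zX=\frac1{1+\hat\Sigma W},\qquad e_z(X)=\mathbb E\frac1{1+\Sigma W}.
$$
Both $T_zX$ and $e_z(X)$ are nondecreasing and continuous in $z$ and in the law of $X$. Write $T=T_0$ and $e=e_0$. The iterates $T^k1$ decrease to a fixed point $X^*$ of $T$.

**Step 1: $\delta(G_n)/n\to e(X^*)$.** Fix $0<z<1$. Choose a matching $M$ of a graph $G$ with probability proportional to $z^{-|M|}$, and let $x(G,v)$ be the probability that $v$ is uncovered. The entropy of $M$ is at least $(\nu(G)-\mathbb E|M|)\log(1/z)$ and at most $|E(G)|\log2$. Hence
$$
0\le\sum_vx(G,v)-\delta(G)\le\frac{2|E(G)|\log2}{\log(1/z)}.\tag{9}
$$
Splitting the matchings according to the partner of $v$ gives
$$x(G,v)=\frac z{z+\sum_{u\sim v}x(G-v,u)}.$$

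The map $X\mapsto z/(z+\hat\Sigma X)$ reverses order, and its second iterate is $T_z$. Starting from $1$, its even iterates decrease to a limit $X^+$, and its odd iterates increase to a limit $X^-$. The map exchanges $X^+$ and $X^-$.

Iterate the recursion for $x$ inside tree-shaped balls, and bound the values at the boundary by $0$ and $1$. By local convergence, all limit points of $\frac1n\sum_vx(G_n,v)$ lie between the two numbers $\mathbb E[z/(z+\Sigma X^\pm)]$. These numbers are equal, because by (8)
$$
1-\mathbb E\frac z{z+\Sigma X^\pm}=\mu\,\mathbb E\frac{X^\pm}{X^\pm+z+\hat\Sigma X^\pm}=\mu\,\mathbb E\frac{X^+X^-}{X^+X^-+z},
$$
with $X^+$ and $X^-$ independent. Their common value is $\inf_ke_z(T_z^k1)$. Letting $z\downarrow0$ in (9) gives
$$\lim_n\delta(G_n)/n=\inf_{z>0}\inf_ke_z(T_z^k1)=\inf_ke(T^k1)=e(X^*).$$

**Step 2: an inequality for $e$.** Put $\Lambda(q)=1-R(1-q)$. We claim that if $TX\le X$ and $q=\mathbb P(X>0)$, then $e(X)\ge\Lambda(q)$, with equality if $TX=X$.

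Take $z=0$. Then $\mathbb P(\Sigma W<\infty)=\psi(1-\hat\psi(1-q))$. Using (8) twice,
$$
\begin{aligned}
\psi(1-\hat\psi(1-q))-e(X)&=\mathbb E\Big[\frac{\Sigma W}{1+\Sigma W};\ \Sigma W<\infty\Big]=\mu\,\mathbb E\Big[\frac W{W+1+\hat\Sigma W};\ W<\infty\Big]\\
&=\mu\,\mathbb E\Big[\frac{TX}{TX+\hat\Sigma X};\ \hat\Sigma X>0\Big]\le\mu\,\mathbb E\Big[\frac X{X+\hat\Sigma X};\ \hat\Sigma X>0\Big]\\
&=\mathbb P(\text{at least two terms of }\Sigma X\text{ are positive})\\
&=1-\psi(1-q)-q\psi'(1-q).
\end{aligned}
$$
In the second line, $TX$ and $X$ are independent of $\hat\Sigma X$. This proves the claim. In particular, $e(X^*)\le\max\Lambda=1-\rho$.

**Step 3: the reverse bound.** Put $\theta(q)=\hat\psi(1-\hat\psi(1-q))$. Then $\mathbb P(TX>0)=\theta(\mathbb P(X>0))$, and on $(0,1)$,
$$\Lambda'(q)=\psi''(1-q)\,(\theta(q)-q).$$
Start at a maximiser of $\Lambda$ and move in the direction of the sign of $\theta(q)-q$ until reaching a fixed point of $\theta$. One is reached because $\theta$ maps $[0,1]$ continuously into itself, and $\Lambda$ does not decrease on the way. So some maximiser $q$ satisfies $\theta(q)=q$.

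Let $B$ be Bernoulli with this parameter $q$. Since $TB\le1$ and $\mathbb P(TB>0)=q$, we have $TB\le B$. By induction, $T^{k+1}B\le T^kB$ and $\mathbb P(T^kB>0)=q$ for all $k$. Step 2 gives
$$e(T^k1)\ge e(T^kB)\ge\Lambda(q)=1-\rho .$$
Hence $e(X^*)=1-\rho$. ∎

## References

[1] M. Aizenman, R. Sims and S. L. Starr, Extended variational principle for the Sherrington–Kirkpatrick spin-glass model, *Phys. Rev. B* 68 (2003), 214403.

[2] Á. Backhausz and B. Szegedy, On large girth regular graphs and random processes on trees, *Random Structures Algorithms* 53 (2018). arXiv:1406.4420.

[3] C. Bordenave, *Spectrum of random graphs*, lecture notes, 2016.

[4] C. Bordenave, M. Lelarge and J. Salez, The rank of diluted random graphs, *Ann. Probab.* 39 (2011).

[5] C. Bordenave, M. Lelarge and J. Salez, Matchings on infinite graphs, *Probab. Theory Related Fields* 157 (2013). arXiv:1102.0712.

[6] L. Bowen, A measure-conjugacy invariant for free group actions, *Ann. of Math.* 171 (2010).

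[7] A. Coja-Oghlan, A. A. Ergür, P. Gao, S. Hetterich and M. Rolvien, The rank of sparse random matrices, *Random Structures Algorithms* 62 (2023). arXiv:1906.05757.

[8] R. van der Hofstad, *Random Graphs and Complex Networks*, Volume 2, Cambridge University Press, 2024.

[9] R. van der Hofstad, N. Müller and H. Zhu, The rank of sparse symmetric matrices over arbitrary fields, *Random Structures Algorithms* (2025). arXiv:2301.12978.

[10] R. van der Hofstad, N. Müller and H. Zhu, The asymptotic rank of adjacency matrices of weighted configuration models over arbitrary fields, 2025. arXiv:2508.02813.

[11] M. Lelarge, Bypassing correlation decay for matchings with an application to XORSAT, *IEEE Information Theory Workshop*, 2013.

[12] J. Salez, Spectral atoms of unimodular random trees, *J. Eur. Math. Soc.* 22 (2020). arXiv:1609.09374.
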